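\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title[Anomalous dissipation without anomalous work]{A short proof of
anomalous dissipation without anomalous work for the forced
Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheskidov and Luo constructed solutions of the forced Navier--Stokes
equations, arbitrarily close to the classes that guarantee the energy
equality, whose energy jumps although the force does no anomalous work.
We give a short elementary proof of their theorem. The velocity is given
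by an explicit three-term formula. One $L^2$ estimate shows that the work
of the force converges absolutely in frequency and time, so no energy flux
has to be computed. A single solution serves for all exponents. The same
lemma also gives their second example, which has anomalous dissipation and
continuous energy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
On $\T^d=(\R/2\pi\Z)^d$, with normalized measure, consider
\begin{equation}\label{nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=f,\qquad \dv u=0 .
\end{equation}
Smooth solutions satisfy the energy equality
\begin{equation}\label{ee}
\tfrac12\|u(t')\|_2^2-\tfrac12\|u(t)\|_2^2+\int_{t}^{t'}\|\nabla u\|_2^2
=\int_{t}^{t'}\ip fu .
\end{equation}
Following \cite[Definition 2.1]{CL}, write $(u,f)\in\cN$ if $(u,f)$ is a
smooth solution on $\T^d\times(0,T)$, $u\in L^\infty_tL^2$, the improper
integral $\int_0^T\ip fu\,dt$ converges, and $f(t)$ has distributional
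limits as $t\to0^+$ and $t\to T^-$. The value $u(T)$ is the weak $L^2$
limit of $u(t)$.

Let $0\le\chi\le1$ be any smooth radial cutoff, equal to $1$ on
$|\xi|\le\frac12$ and to $0$ on $|\xi|\ge1$. Let $S_q$ be the Fourier
multiplier with symbol $\chi(2^{-q-1}k)$. Put $\Delta_{-1}=S_{-1}$,
$\Delta_q=S_q-S_{q-1}$ for $q\ge0$, and
$\|z\|_{B^s_{3,\infty}}=\sup_q2^{qs}\|\Delta_qz\|_3$. The force does
\emph{no anomalous work} if
\begin{equation}\label{work}
\lim_{q\to\infty}\int_{T/2}^T\big(\ip{S_qf}{S_qu}-\ip fu\big)\,dt=0 .
\end{equation}
The energy flux is $\Pi_q(t)=\ip{S_q(u\cdot\nabla u)}{S_qu}$, and there is
\emph{anomalous dissipation} if $\int_{T/2}^T\Pi_q\,dt\not\to0$.

\begin{theorem}\label{main}
Let $d\ge3$ and $T>0$. There is $(u,f)\in\cN$, smooth on
$\T^d\times[0,T)$, with the following properties.
\begin{enumerate}
\item[(a)] The energy equality \eqref{ee} holds for all $t,t'\in[0,T)$, but
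$\lim_{t\to T^-}\|u(t)\|_2=1$ and $u(T)=0$.
\item[(b)] The force does no anomalous work. In fact
\begin{equation}\label{abs}
\int_0^T\sum_{k\in\Z^d}|\hat f(k,t)|\,|\hat u(k,t)|\,dt<\infty .
\end{equation}
\item[(c)] $u\in L^3_tB^s_{3,\infty}$ for all $s<\frac13$;
$u\in L^p_tL^r_x$ whenever $\frac2p+\frac2r>1$; and
$f\in L^\gamma_tH^{-1}$ for all $\gamma<2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{second}
Let $d\ge3$ and $T>0$. There is $(u,f)\in\cN$ which satisfies \textup{(c)},
satisfies \eqref{ee} for all $t,t'\in[0,T]$, and has
$\lim_{q\to\infty}\int_{T/2}^T\Pi_q\,dt=\frac12$.
\end{theorem}

\subsection{Previous results}
A Leray--Hopf solution of the unforced equations satisfies \eqref{ee} if it
lies in $L^p_tL^r_x$ with $\frac2p+\frac2r=1$ and $r\ge4$ (Lions \cite{Li},
Shinbrot \cite{Sh}), or in $L^3_tB^{1/3}_{3,\infty}$ \cite{CCFS}. The main
theorem of Cheskidov and Luo \cite[Theorem 1.4]{CL} shows that these
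exponents are sharp among forced solutions with no anomalous work. For each
$\varepsilon>0$ and $d\geq 3$ it gives a pair in $\cN$ satisfying \eqref{ee}
on $[0,T)$, the jump $\lim_{t\to T^-}\|u(t)\|_2>\|u(T)\|_2$, condition
\eqref{work}, and (c) with $s=\frac13-\varepsilon$,
$\frac2p+\frac2r=1+\varepsilon$, $\gamma=2-\varepsilon$.
Theorem~\ref{main} contains this statement. In the same way,
Theorem~\ref{second} contains \cite[Theorem 1.6]{CL}.

The proof in \cite[Section 5]{CL} has three stages. First, the flux of a
stationary block is found asymptotically from a triple Fourier sum involving
$\chi$, and the block is estimated using $L^p$ bounds for Dirichlet kernels
and for the Leray projection. Second, the blocks are glued by cutoffs with
two time scales. Third, the time-integrated flux is evaluated, with the
errors from overlapping blocks, and is matched against the energy jump to
obtain \eqref{work}. Theorem 1.6 of \cite{CL} uses a separate construction
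and a second flux computation.

I know of no other proof. Cheskidov and Peng \cite[Section 7]{CP} adapt the
same scheme to the Euler equations and the inviscid limit. The examples of
\cite{BD,Ch} concern the limit of vanishing viscosity. The blowup with a
smooth force announced by OpenAI in 2026 (see \cite{LR}) gives unbounded
velocity, but does not assert an energy jump; see the discussion in
\cite{PG}.

\subsection{What is new}
We choose $u$ so that $\partial_tu$ and $u\cdot\nabla u$ cancel to leading
order on every Fourier mode that $u$ occupies. On those modes the force then
obeys the same $L^2$ bound as the viscous term. This gives \eqref{abs}, and
\eqref{work} follows by dominated convergence.

The proof of Theorem~\ref{main} therefore needs no flux asymptotics, no
second time scale, no overlap errors, no energy jump formula and no $L^p$
multiplier theory. It uses a product-to-sum formula, a counting identity,
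Parseval's identity and H\"older's inequality, and it quotes no result from
the papers above.

The conclusion is also stronger than that of \cite{CL} in two ways. One
solution works for every $\varepsilon$. And \eqref{abs} gives \eqref{work}
for any uniformly bounded symbols tending pointwise to $1$, including sharp
truncations and mollifiers. As in \cite{CL}, the endpoint
$f\in L^2_tH^{-1}$ is not claimed.

Several ingredients are borrowed. From \cite{CL} we keep the definition of
$f$ as a residual, the use of slightly more than $\lambda^2$ modes at
frequency $\lambda$, and the use of a sumset as a Fourier support.
Dirichlet-kernel blocks appear in \cite{CS}, and plane waves modulated by
rescaled Dirichlet kernels in \cite{BV}. A horizontal flow transporting a
vertical component is used in \cite{BD}, and transfers between two Fourier
modes of a passive scalar in \cite{Ro}. The amplitude dynamics, in which a
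small third mode drives a rotation between two others, is Tao's ``rotor
gate'' \cite{Ta}.

\subsection*{Conventions}
It suffices to treat $d=3$. For $d>3$, extend $u$ and $f$ to be independent
of $x_4,\dots,x_d$, with the new components equal to zero; this preserves all
the assertions. The \emph{spectrum} of a function is the support of its
Fourier transform. The Leray projection is
$\PP=\mathrm{Id}-\nabla\Delta^{-1}\dv$. Constants in $\lesssim$, $\sim$ and
$O(\cdot)$ do not depend on $n$, $t$ or $q$. Throughout, $n\ge N$, where $N$
is fixed and sufficiently large.

\section{Three wave packets}

\subsection*{Parameters}
Set
\begin{gather*}
\lambda_n=64^n,\qquad \mu_n=n^4\,32^n,\qquad \tau_n=n^{-2}\lambda_n^{-2},\\
E_n=2^n\Z^3\cap[-\mu_n,\mu_n]^3,\qquad A_n=|E_n|^{1/2},\qquad
\kappa_n=A_n\lambda_n .
\end{gather*}
Step $n$ will last for a time $\tau_n$ and will use packets of frequency
about $\lambda_n$ and bandwidth about $\mu_n$. Since
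$|E_n|=(2n^4\,16^n+1)^3$, we have
\begin{equation}\label{par}
A_n\sim n^6\lambda_n,\qquad \kappa_n\tau_n\sim n^4,\qquad
A_n\mu_n\sim n^{10}2^{-n}\lambda_n^2\lesssim\lambda_n^2 .
\end{equation}

\subsection*{Plane waves}
Let $k_n=\lambda_ne_1$ for even $n$ and $k_n=\lambda_ne_2$ for odd $n$. The
horizontal vector
$\xi_n=2\lambda_n(\lambda_n^{-2}k_n+\lambda_{n+1}^{-2}k_{n+1})$ satisfies
$|\xi_n|\le3$ and $\xi_n\cdot k_n=\xi_n\cdot k_{n+1}=2\lambda_n$. Hence the
fields
\[
W_n=\sqrt2\cos(k_n\cdot x)\,e_3,\qquad
V_n=\sin\big((k_n-k_{n+1})\cdot x\big)\,\xi_n
\]
are uniformly bounded and divergence free. They do not depend on $x_3$, and
$V_n\cdot\nabla V_n=0$. So only two of the nine products $Z\cdot\nabla Z'$
with $Z,Z'\in\{W_n,W_{n+1},V_n\}$ are nonzero. By the product-to-sum formula
for sines, they are
\begin{equation}\label{trig}
\begin{aligned}
V_n\cdot\nabla W_n&=-\lambda_nW_{n+1}
 +\sqrt2\,\lambda_n\cos\big((2k_n-k_{n+1})\cdot x\big)\,e_3,\\
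V_n\cdot\nabla W_{n+1}&=\lambda_nW_{n}
 -\sqrt2\,\lambda_n\cos\big((2k_{n+1}-k_n)\cdot x\big)\,e_3 .
\end{aligned}
\end{equation}

\subsection*{Envelopes}
The sumset $F_n=E_n+E_{n+1}$ lies in
$2^n\Z^3\cap[-2\mu_{n+1},2\mu_{n+1}]^3$, so $|F_n|\lesssim A_n^2$. Define the
real functions
\[
\phi_n=\frac1{A_n}\sum_{l\in E_n}e^{il\cdot x},\qquad
\psi_n=\frac1{A_{n+1}}\sum_{l\in F_n}e^{il\cdot x}.
\]
Then $\|\phi_n\|_2=1$ and $\|\psi_n\|_2\lesssim1$. If $l\in E_{n+1}$, then
$l-l'\in F_n$ for \emph{every} $l'\in E_n$. The $l$-th Fourier coefficient
of $\psi_n\phi_n$ is therefore $|E_n|/(A_nA_{n+1})=A_n/A_{n+1}$. Likewise,
for $l\in E_n$ the $l$-th coefficient of $\psi_n\phi_{n+1}$ is
$|E_{n+1}|/A_{n+1}^2=1$. That is,
\begin{equation}\label{count}
\widehat{\psi_n\phi_n}=A_n\,\widehat{\phi_{n+1}}\ \text{ on }E_{n+1},\qquad
\widehat{\psi_n\phi_{n+1}}=A_n\,\widehat{\phi_n}\ \text{ on }E_n .
\end{equation}

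\subsection*{Packets}
Put
\[
w_n=\phi_nW_n,\qquad v_n=\psi_nV_n .
\]
The spectra of $w_n$, $w_{n+1}$ and $v_n$ are the three parts of
\[
K_n=(\pm k_n+E_n)\cup(\pm k_{n+1}+E_{n+1})\cup
\big(\pm(k_n-k_{n+1})+F_n\big)\subset2^n\Z^3 .
\]
Let $Q_n$ be the orthogonal projection in $L^2$ onto the Fourier modes in
$K_n$.

For large $N$ we have $8\mu_{n+1}<\lambda_n$. Then the \emph{cells}
$k+[-4\mu_{n+1},4\mu_{n+1}]^3$, $k\in\lambda_n\Z^3$, are pairwise disjoint.
In particular $w_n,w_{n+1},v_n$ have disjoint spectra, $\|w_n\|_2=1$, and
$\|v_n\|_2\lesssim1$. Also $|K_n|\lesssim A_n^2$, and $|k|\sim\lambda_n$ on
$K_n$. By Cauchy--Schwarz and Parseval, every $z$ with spectrum in $K_n$
satisfies, for each fixed $s$,
\begin{equation}\label{bern}
\|z\|_\infty\lesssim A_n\|z\|_2,\qquad \|z\|_{H^s}\sim\lambda_n^s\|z\|_2 .
\end{equation}

\begin{lemma}\label{triad}
Let $a,b,c\in[-1,1]$, $g=aw_n+bw_{n+1}+cv_n$ and $u=\PP g$. Then
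\begin{gather}
\|u-g\|_2\lesssim\mu_n/\lambda_n,\label{leray}\\
\big\|Q_n(u\cdot\nabla u)-\kappa_nc\,(bw_n-aw_{n+1})\big\|_2
\lesssim\lambda_n^2 .\label{rotor}
\end{gather}
\end{lemma}

\begin{proof}
Write $g=\sum_{j=1}^3\alpha_jZ_j$ with
$(\alpha_j)=(a\phi_n,b\phi_{n+1},c\psi_n)$ and $(Z_j)=(W_n,W_{n+1},V_n)$.
By Parseval, $\|\nabla\alpha_j\|_2\lesssim\mu_n$. So
$\dv g=\sum_jZ_j\cdot\nabla\alpha_j$ has $L^2$ norm $O(\mu_n)$. Its spectrum
lies in $K_n$ and $g-u=\nabla\Delta^{-1}\dv g$, which gives \eqref{leray}.

Next,
\[
u\cdot\nabla u=\sum_{i,j}\alpha_i\alpha_j\,Z_i\cdot\nabla Z_j
+\Big[\sum_j(g\cdot\nabla\alpha_j)Z_j+u\cdot\nabla(u-g)
+(u-g)\cdot\nabla g\Big].
\]
In each term of the bracket, estimate the differentiated factor in $L^2$ and
the rest in $L^\infty$. By \eqref{bern}, \eqref{leray} and \eqref{par}, the
bracket has $L^2$ norm $\lesssim A_n\mu_n\lesssim\lambda_n^2$. The first sum
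equals
\[
ac\,\psi_n\phi_n\,V_n\cdot\nabla W_n
+bc\,\psi_n\phi_{n+1}\,V_n\cdot\nabla W_{n+1}.
\]
Insert \eqref{trig} and apply $Q_n$. The last terms in \eqref{trig}
contribute only to the cells centred at $\pm(2k_n-k_{n+1})$ and
$\pm(2k_{n+1}-k_n)$. These cells do not meet $K_n$, so $Q_n$ removes those
terms. The spectrum of $\psi_n\phi_nW_{n+1}$ lies in the cells centred at
$\pm k_{n+1}$, which meet $K_n$ exactly in $\pm k_{n+1}+E_{n+1}$. So
\eqref{count} gives
\[
Q_n(\psi_n\phi_nW_{n+1})=A_nw_{n+1},\qquad\text{and likewise}\qquad
Q_n(\psi_n\phi_{n+1}W_n)=A_nw_n .
\]
Thus $Q_n$ maps the first sum exactly to $A_n\lambda_nc\,(bw_n-aw_{n+1})$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: the solution}
Let $t_n=T-\sum_{j\ge n}\tau_j$ and $I_n=[t_n,t_{n+1}]$. Then $|I_n|=\tau_n$,
and $t_N>0$ for large $N$. Fix a smooth function $\Theta$ on $[0,1]$, equal
to $0$ near $0$ and to $\pi/2$ near $1$. For $t\in I_n$ put
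$\theta(t)=\Theta((t-t_n)/\tau_n)$ and
\begin{equation}\label{sol}
\boxed{\;u=\PP g,\qquad
g=\cos\theta\;w_n+\sin\theta\;w_{n+1}+\frac{\theta'}{\kappa_n}\,v_n .\;}
\end{equation}
Put $u=\PP w_N$ on $[0,t_N]$. On both sides of $t_n$, near $t_n$, we have
$u=\PP w_n$. So $u$ is smooth on $\T^3\times[0,T)$. Define
\begin{equation}\label{force}
f=\partial_tu-\Delta u+u\cdot\nabla u .
\end{equation}
Then \eqref{nse} holds with zero pressure, and \eqref{ee} holds on $[0,T)$.

On $I_n$ write $(a,b,c)=(\cos\theta,\sin\theta,\theta'/\kappa_n)$. By
\eqref{par},
\[
|a'|+|b'|\lesssim\tau_n^{-1},\qquad |c|\lesssim n^{-4},\qquad
|c'|\lesssim n^{-4}\tau_n^{-1}\le\lambda_n^2 .
\]
In particular $|c|\le1$ for large $N$, so Lemma~\ref{triad} applies.
Moreover, for $t\in I_n$,
\begin{equation}\label{size}
u(t)\text{ has spectrum in }K_n,\qquad \|u\|_2\lesssim1,\qquad
\|\partial_tu\|_2\lesssim\tau_n^{-1}.
\end{equation}
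As $t\to T^-$ we have $\|g\|_2^2=1+c^2\|v_n\|_2^2\to1$, so $\|u\|_2\to1$ by
\eqref{leray}. The spectrum of $u(t)$ escapes to infinity, so
$u(t)\rightharpoonup0$ in $L^2$. This proves (a).

\subsection*{Step 2: the work}
Differentiating \eqref{sol} gives
\[
\partial_tg=-\kappa_nc\,(bw_n-aw_{n+1})+c'v_n .
\]
The first term cancels the main term in \eqref{rotor}. Indeed, on $I_n$,
\[
Q_nf=\big[Q_n(u\cdot\nabla u)-\kappa_nc\,(bw_n-aw_{n+1})\big]
+c'v_n-\Delta u+\partial_t(u-g).
\]
The first three terms are $O(\lambda_n^2)$ in $L^2$, by \eqref{rotor}, the
bound on $c'$, and \eqref{bern}. By \eqref{leray} and linearity, the last has
norm $\lesssim\tau_n^{-1}\mu_n/\lambda_n=n^62^{-n}\lambda_n^2$. Hence
\begin{equation}\label{key}
\|Q_nf(t)\|_2\lesssim\lambda_n^2\qquad(t\in I_n).
\end{equation}
Since $u(t)$ has spectrum in $K_n$, Cauchy--Schwarz gives
\[
\int_{I_n}\sum_k|\hat f|\,|\hat u|\,dt\le\int_{I_n}\|Q_nf\|_2\|u\|_2\,dt
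\lesssim\tau_n\lambda_n^2=n^{-2}.
\]
Summing over $n$, and using smoothness on $[0,t_N]$, proves \eqref{abs}. In
particular $\ip fu\in L^1(0,T)$. Finally,
\[
\big|\ip{S_qf}{S_qu}-\ip fu\big|
\le\sum_k\big(1-\chi(2^{-q-1}k)^2\big)\,|\hat f|\,|\hat u| ,
\]
and the right side tends to $0$ in $L^1(0,T)$ by \eqref{abs} and dominated
convergence. This proves (b).

\subsection*{Step 3: the function spaces}
This step uses only \eqref{force}, \eqref{size}, and the fact that $u$ is
smooth and divergence free for $0\le t<T$. By \eqref{par},
\begin{equation}\label{sum}
\sum_n\tau_nA_n^\gamma<\infty\qquad\text{for every }\gamma<2 .
\end{equation}
Let $t\in I_n$. Interpolating \eqref{bern} between $L^2$ and $L^\infty$ gives
$\|u\|_r\lesssim A_n^{1-2/r}$ for $2\le r\le\infty$. If $r>2$, the condition
$\frac2p+\frac2r>1$ says that $p(1-\frac2r)<2$, so $u\in L^p_tL^r_x$ by
\eqref{sum}. If $r\le2$, then $u\in L^\infty_tL^r_x$.

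In the same way $\|\Delta_qu\|_3\lesssim A_n^{1/3}$, and $\Delta_qu=0$ unless
$2^q\sim\lambda_n$. For $0\le s<\frac13$ this gives
\[
\|u\|_{B^s_{3,\infty}}^3\lesssim\lambda_n^{3s}A_n\lesssim A_n^{1+3s}.
\]
So $u\in L^3_tB^s_{3,\infty}$ by \eqref{sum}, and negative $s$ follows by
inclusion. Next, since $u\cdot\nabla u=\dv(u\otimes u)$,
\[
\|f\|_{H^{-1}}\lesssim\lambda_n^{-1}\|\partial_tu\|_2+\lambda_n\|u\|_2
+\|u\|_\infty\|u\|_2\lesssim A_n .
\]
So $f\in L^\gamma_tH^{-1}$ for $\gamma<2$. This proves (c).

It remains to check the limits of $f$ required in the definition of $\cN$.
At $t=0$ the force is smooth. For $t\in I_n$ it has mean zero and spectrum in
$2^n\Z^3$, so
\[
\|f\|_{H^{-8}}\le2^{-7n}\|f\|_{H^{-1}}\lesssim n^62^{-n}\to0 .
\]
Hence $(u,f)\in\cN$, and Theorem~\ref{main} is proved. \qed

\begin{remark}
The anomalous dissipation of this solution equals the lost energy. Testing
\eqref{nse} with $S_q^2u$ and using $u(T)=0$ gives
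\[
\int_{T/2}^T\Pi_q\,dt=\tfrac12\|S_qu(T/2)\|_2^2
-\int_{T/2}^T\|\nabla S_qu\|_2^2\,dt+\int_{T/2}^T\ip{S_qf}{S_qu}\,dt .
\]
We have $u\in L^2_tH^1$ because $\sum\tau_n\lambda_n^2<\infty$. By (b) and
\eqref{ee}, the right side therefore tends to
$\lim_{t\to T^-}\frac12\|u(t)\|_2^2=\frac12$.
\end{remark}

\section{Proof of Theorem \ref{second}}

Only the amplitudes change. Fix a real $\eta\in C_c^\infty(0,1)$ with
$\int\eta^3=\frac12$. Put $u=0$ on $[0,t_N]$, and for $t\in I_n$ put
\[
u=\PP g,\qquad g=a\,(w_n+w_{n+1}+v_n),\qquad
a(t)=(\kappa_n\tau_n)^{-1/3}\,\eta\Big(\frac{t-t_n}{\tau_n}\Big).
\]
Define $f$ by \eqref{force}. By \eqref{par}, $|a|\lesssim n^{-4/3}$ and
$|a'|\lesssim n^{-4/3}\tau_n^{-1}$. So $|a|\le1$ for large $N$, and
\eqref{size} holds. Step~3 gives (c) and the limits of $f$. On $I_n$,
\[
|\ip fu|\le\|\partial_tu\|_2\|u\|_2+\|\nabla u\|_2^2\lesssim\lambda_n^2 .
\]
Thus $\ip fu$ and $\|\nabla u\|_2^2$ are integrable on $(0,T)$, and
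$(u,f)\in\cN$. Since $\|u(t)\|_2\to0$ as $t\to T^-$, the equality \eqref{ee}
extends to $[0,T]$.

For $t\in I_n$ we have $\Pi_q=\ip{Q_n(u\cdot\nabla u)}{S_q^2u}$. Apply
\eqref{rotor}, and then replace $S_q^2u$ by $S_q^2g$. By \eqref{leray} the
replacement costs $O(\kappa_n\mu_n/\lambda_n)=O(A_n\mu_n)=O(\lambda_n^2)$.
The three packets have disjoint spectra, so
\[
\Pi_q=\kappa_na^3\big(\|S_qw_n\|_2^2-\|S_qw_{n+1}\|_2^2\big)+O(\lambda_n^2),
\]
uniformly in $q$. Now $\int_{I_n}\kappa_na^3\,dt=\frac12$, and for fixed $q$
we have $S_qw_n=0$ for large $n$. Summing the telescoping series over
$n\ge m$ gives
\[
\int_{t_m}^T\Pi_q\,dt=\tfrac12\|S_qw_m\|_2^2+O(1/m).
\]
Fix $m\ge N$ with $t_m>T/2$ and let $q\to\infty$. Then $\|S_qw_m\|_2\to1$. By
smoothness, $\Pi_q\to\ip{u\cdot\nabla u}{u}=0$ uniformly on $[T/2,t_m]$.
Hence
\[
\limsup_{q\to\infty}\Big|\int_{T/2}^T\Pi_q\,dt-\frac12\Big|\lesssim\frac1m ,
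\]
and letting $m\to\infty$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BD} E.~Bru\`e and C.~De~Lellis, \emph{Anomalous dissipation for the
forced 3D Navier--Stokes equations}, Comm. Math. Phys. \textbf{400} (2023),
1507--1533.

\bibitem{BV} T.~Buckmaster and V.~Vicol, \emph{Nonuniqueness of weak
solutions to the Navier--Stokes equation}, Ann. of Math. \textbf{189} (2019),
101--144.

\bibitem{Ch} A.~Cheskidov, \emph{Dissipation anomaly and anomalous
dissipation in incompressible fluid flows}, arXiv:2311.04182.

\bibitem{CCFS} A.~Cheskidov, P.~Constantin, S.~Friedlander and R.~Shvydkoy,
\emph{Energy conservation and Onsager's conjecture for the Euler equations},
Nonlinearity \textbf{21} (2008), 1233--1252.

\bibitem{CL} A.~Cheskidov and X.~Luo, \emph{Anomalous dissipation, anomalous
work, and energy balance for the Navier--Stokes equations}, SIAM J. Math.
Anal. \textbf{53} (2021), 3856--3887; arXiv:1910.04204.

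\bibitem{CP} A.~Cheskidov and Q.~Peng, \emph{Anomalous dissipation at
Onsager-critical regularity}, arXiv:2512.24568.

\bibitem{CS} A.~Cheskidov and R.~Shvydkoy, \emph{Ill-posedness of the basic
equations of fluid dynamics in Besov spaces}, Proc. Amer. Math. Soc.
\textbf{138} (2010), 1059--1067.

\bibitem{LR} Z.~Lei and X.~Ren, \emph{A simplified proof of finite-time
blowup of Navier--Stokes with smooth forcing}, arXiv:2611.41379.

\bibitem{Li} J.-L.~Lions, \emph{Sur la r\'egularit\'e et l'unicit\'e des
solutions turbulentes des \'equations de Navier Stokes}, Rend. Sem. Mat.
Univ. Padova \textbf{30} (1960), 16--23.

\bibitem{PG} J.~Petrillo and J.~Glimm, \emph{The positive defect problem:
target and admissibility criteria for a programmatic search for unforced
Navier--Stokes blowup}, arXiv:2609.23868.

\bibitem{Ro} K.~Rowan, \emph{Superexponential dissipation enhancement on
$\mathbb{T}^d$}, arXiv:2509.02081.

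\bibitem{Sh} M.~Shinbrot, \emph{The energy equation for the Navier--Stokes
system}, SIAM J. Math. Anal. \textbf{5} (1974), 948--954.

\bibitem{Ta} T.~Tao, \emph{Finite time blowup for an averaged
three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. \textbf{29}
(2016), 601--674.

\end{thebibliography}

\end{document}
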